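\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\bGamma}{\boldsymbol\Gamma}
\newcommand{\bmu}{\boldsymbol\mu}

\title{False Discovery Rate Control Under Unknown Covariance\\ With as Few as Two Observations}
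\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many experiments measure thousands of features on a handful of samples and then apply the Benjamini--Hochberg (BH) procedure to the resulting two-sided $t$-tests. However, BH need not control the false discovery rate (FDR) when the features are correlated. The usual corrections lower the level by a logarithmic factor or require a \emph{known} correlation matrix. We show that, for Gaussian data, finite-sample FDR control under an \emph{arbitrary unknown covariance matrix} can be had without asymptotic loss of power under weak dependence, at \emph{every fixed sample size} $n\ge2$. Our procedure runs BH at any level below the target and reports its output only if a one-dimensional diagnostic is small. For $n\ge3$, it agrees with BH with probability tending to one whenever the number of discoveries is of larger order than the top eigenvalue of the correlation matrix. For $n=2$, the same holds with an extra logarithmic factor. The procedure also bounds the false discovery proportion with high probability, and for that guarantee the eigenvalue condition is sharp in order. The main step is an anti-concentration inequality, which turns two observations into an upper confidence bound for the sum of squared correlations among the null features, although all means and variances are unknown. Our constants are explicit but too large for practical use.
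\end{abstract}

\section{Introduction}
\label{sec:intro}

In high-throughput experiments, features are cheap and replicates are expensive. A study of gene expression may compare tens of thousands of genes using two or three samples per condition. The standard analysis computes a $t$-statistic for each gene and applies the BH procedure \citep{BH1995}. Genes are correlated, however, and so few samples appear to say almost nothing about how strongly.

To state the problem, let $\mathbf X\in\R^{n\times m}$ have independent rows
\begin{equation}
\label{eq:model}
\mathbf X_i\sim\N_m(\bmu,\bSigma),\qquad i=1,\ldots,n,
\end{equation}
where $n\ge2$ and $\bSigma$ is any positive semidefinite matrix with positive diagonal. For $j=1,\ldots,m$, let $p_j$ be the $p$-value of the two-sided $t$-test of
\[
H_{0j}:\mu_j=0\quad\text{versus}\quad H_{1j}:\mu_j\neq0 .
\]
The false discovery proportion (FDP) of a procedure is the fraction of its rejections that are true nulls, and is zero if it rejects nothing. We call a procedure \emph{valid} at level $\alpha$ if
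\begin{equation}
\label{eq:valid}
\FDR=\E[\FDP]\le\alpha\qquad\text{for every }\bmu\text{ and every }\bSigma .
\end{equation}

BH controls the FDR under independence and under a positive dependence condition \citep{BY2001}, but correlated two-sided tests need not satisfy that condition. It was long expected that BH would nevertheless be valid for two-sided Gaussian tests. Counterexamples found in 2026 by Dobriban and by Lei show that it is not; see the account in \citet{Zhang2026}. Dividing the level by $\sum_{k\le m}1/k$ restores \eqref{eq:valid} \citep{BY2001}, but this price is paid even when the features happen to be independent. Conditional calibration \citep{FithianLei2022} can avoid it if the correlation matrix is known.

This leaves a basic question. \emph{With $n$ fixed and $\bSigma$ completely unknown, can a valid procedure keep the power of BH when the dependence is in fact weak?}

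We answer this question affirmatively for every $n\ge2$, which is every sample size at which the $t$-tests exist. Fix levels $q<\alpha$, let $R$ be the number of rejections of BH at level $q$, and let $\Lambda$ be the largest eigenvalue of the correlation matrix. Throughout, we write
\begin{equation}
\label{eq:ell}
\ell=1\quad\text{if }n\ge3,\qquad\qquad \ell=1+\log m\quad\text{if }n=2 .
\end{equation}
We construct a procedure that satisfies \eqref{eq:valid} for all $n\ge2$ and all $m$ (Theorem~\ref{thm:valid}). Whenever $R/(\ell\Lambda)\to\infty$, it returns exactly the BH rejections with probability tending to one, and $q$ may be allowed to increase to $\alpha$ (Theorem~\ref{thm:power}). For independent features and $n\ge3$, the condition is simply that $R\to\infty$.

The idea is to certify weak dependence without estimating any correlation. The fluctuations of the number of false discoveries are governed by one number, the sum $Q_0$ of squared correlations among the null features. When $n=2$, consider
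\begin{equation}
\label{eq:S2}
S=\sum_{j=1}^m\arctan\Big(\frac{X_{1j}+X_{2j}}{X_{1j}-X_{2j}}\Big).
\end{equation}
This statistic has mean zero for every $\bmu$ and is unchanged by rescaling the features. We prove that no choice of means and correlations can make $|S|$ much smaller than $\sqrt{Q_0/\ell}$, except with small probability (Theorem~\ref{thm:smallball}). In particular, the non-null features cannot mask the dependence among the null ones. A small value of $|S|$ is therefore evidence, with a finite-sample guarantee, that BH can be trusted.

\subsection{Related work}
\label{sec:related}

The role of squared correlations in the variance of the number of false discoveries is well known \citep{Owen2005,Efron2007,SchwartzmanLin2011}, and Proposition~\ref{prop:known} below is a routine consequence of those calculations. \citet{Efron2007} also estimates the size of the correlations from the data. Asymptotic FDR control for BH under weak dependence is due to \citet{StoreyTaylorSiegmund2004}, and \citet{FanHan2017} estimate the FDP with a structured unknown covariance and a growing sample size. These works assume a dependence condition or use an approximation. We require \eqref{eq:valid} to hold exactly, also when the dependence is strong.

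Among methods with finite-sample guarantees, those of \citet{BY2001}, \citet{BlanchardRoquain2008}, and \citet{WangRamdas2022} allow arbitrary dependence, at the cost of smaller $p$-value thresholds than BH. The closest work to ours derives simultaneous FDP bounds from permutations or other invariances \citep{Meinshausen2006,HemerikSolariGoeman2019,BlanchardNeuvialRoquain2020}. Combined with rotations \citep{Langsrud2005}, these bounds are valid under \eqref{eq:model} and adapt to the dependence. Their reference distributions also contain the transformed non-null features that have not been screened out, and at fixed $n$ these do not behave like null features. We know of no result showing that such methods recover the BH rejections in the regime considered here. Passing from a simultaneous FDP bound to a testing procedure is standard \citep{GenoveseWasserman2006}.

Theorem~\ref{thm:smallball} is an anti-concentration inequality. For Gaussian polynomials of bounded degree, such inequalities are due to \citet{CarberyWright2001}, but $S$ is not a polynomial. Our proof follows the scheme, familiar from Malliavin calculus, of combining integration by parts with a lower bound on a directional derivative; see, for example, \citet{NourdinPoly2013}. The perturbation method of \citet{Chatterjee2019} is similar in spirit. The work here lies in finding a direction in which the derivative is nearly positive, uniformly in $\bmu$ and $\bSigma$.

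\subsection{Notation and organization}
\label{sec:notation}

Let $\mathcal H_0=\{j:\mu_j=0\}$, and let $m_1=m-|\mathcal H_0|$. We write $\bGamma=(\rho_{ij})$ for the correlation matrix of $\bSigma$, and
\[
Q=\sum_{i,j=1}^m\rho_{ij}^2,\qquad Q_0=\sum_{i,j\in\mathcal H_0}\rho_{ij}^2,\qquad
V(t)=\sum_{j\in\mathcal H_0}\one\{p_j\le t\}.
\]
The first two sums include the diagonal, and $\Lambda^2\le Q\le m\Lambda$. With $p_{(1)}\le\cdots\le p_{(m)}$ the ordered $p$-values, $R$ is the largest $k$ such that $p_{(k)}\le qk/m$, or zero if there is none. The set $\BH(q)=\{j:p_j\le qR/m\}$ has exactly $R$ elements. For symmetric matrices, $\mathbf A\preceq\mathbf B$ means that $\mathbf B-\mathbf A$ is positive semidefinite.

Section~\ref{sec:setup} treats a known value of $Q_0$ and explains why $Q_0$ is hard to bound from few observations. Section~\ref{sec:bound} gives the confidence bound for $Q_0$. Section~\ref{sec:procedure} presents the procedure, its validity, its power, and a lower bound. Section~\ref{sec:discussion} discusses limitations. The proofs are in the appendices.

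\section{False discoveries among correlated $t$-tests}
\label{sec:setup}

We first describe what can be done when the amount of dependence is known, then the obstacles to learning it, and then the intuition for our statistic.

\subsection{Bounding false discoveries when the dependence is known}
\label{sec:known}

\begin{proposition}[A simultaneous bound in terms of $Q_0$]
\label{prop:known}
Under model \eqref{eq:model}, for every $\delta\in(0,1)$,
\[
\Prob\Big(V(t)\le(1+\delta)\max\{mt,B_0\}\ \text{ for all }t\in[0,1]\Big)\ge1-\frac\delta2,
\qquad B_0=\frac{108\,Q_0}{\delta^4m}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:known}. At the BH threshold $t=qR/m$, the bound gives $\FDP\le(1+\delta)q$ as soon as $qR\ge B_0$. Thus BH is reliable once it makes many more discoveries than $Q_0/m$. To use this fact, we need an upper confidence bound for $Q_0$.

\subsection{Challenges in learning the dependence}
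\label{sec:challenges}

The sample correlations are of little direct use. When $n=2$, all of them equal $\pm1$, whatever $\bSigma$ is. Unstandardized sums of cross-products are also unsuitable, because a single feature with a very large variance can dominate them.

Standardizing by a few observations creates heavy tails, which can erase all information about $\bSigma$. For example, suppose that $\bmu=\mathbf 0$ and that we omit the arctangent in \eqref{eq:S2}. By a theorem of \citet{PillaiMeng2016}, the resulting sum is $m$ times a standard Cauchy variable for \emph{every} $\bSigma$.

A bounded statistic avoids this problem, but it is not enough for its variance to grow with $Q_0$. A statistic with a large variance can still be nearly zero half of the time. We need it to be large with probability close to one.

\subsection{Shearing the mean along the residual}
\label{sec:intuition}

The following heuristic explains why \eqref{eq:S2} has this property. Let $\mathbf y=(\mathbf X_1+\mathbf X_2)/\sqrt2$ and $\mathbf a=(\mathbf X_1-\mathbf X_2)/\sqrt2$. Replacing $\mathbf y$ by $\mathbf y+\epsilon\mathbf a$ increases every ratio $y_j/a_j$ by $\epsilon$, regardless of the means, the variances, and the signs of the correlations. If most features are null, $S$ increases by an amount of order $\epsilon m$. If $\bGamma$ has rank $k$, this shear barely changes the distribution of the data when $\epsilon\ll k^{-1/2}$. Hence $S$ cannot concentrate on an interval much shorter than $m/\sqrt k$, which equals $\sqrt Q$ when the nonzero eigenvalues are equal.

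In general, $\bGamma$ has full rank, and we can afford to shear only along leading eigenspaces. The ratios then no longer all move in the same direction. The proof shows that they do so after averaging over the remaining directions, and that the averaging changes their total contribution only slightly.

\section{Bounding the dependence under an unknown covariance}
\label{sec:bound}

We now define the statistic for general $n$, and bound it from below and from above.

\subsection{The statistic}

Define
\[
\mathbf y=\frac1{\sqrt n}\sum_{i=1}^n\mathbf X_i,\qquad
\mathbf a=\frac{\mathbf X_1-\mathbf X_2}{\sqrt2},\qquad
\mathbf b=\begin{cases}(\mathbf X_1+\mathbf X_2-2\mathbf X_3)/\sqrt6,&n\ge3,\\ \mathbf 0,&n=2.\end{cases}
\]
These vectors are independent. We have $\mathbf y\sim\N_m(\sqrt n\bmu,\bSigma)$ and $\mathbf a\sim\N_m(\mathbf 0,\bSigma)$, and $\mathbf b$ has the same distribution as $\mathbf a$ when $n\ge3$. Our statistic is
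\begin{equation}
\label{eq:S}
S=\sum_{j=1}^m\frac{a_j}{s_j}\arctan\Big(\frac{y_j}{s_j}\Big),\qquad s_j=\sqrt{a_j^2+b_j^2}.
\end{equation}
It reduces to \eqref{eq:S2} when $n=2$. In polar coordinates, its $j$th term depends on the direction of $(y_j,a_j,b_j)$ but not on its length.

\begin{theorem}[Anti-concentration of $S$]
\label{thm:smallball}
Under model \eqref{eq:model}, for every $n\ge2$, $m\ge1$, $\bmu$, $\bSigma$, and $\eta>0$,
\[
\Prob\Big(|S|\le\eta\sqrt{Q_0/\ell}\Big)\le6\,\eta^{1/24}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:smallball}. Equivalently, $\ell S^2/\eta^2$ is an upper confidence bound for $Q_0$ with error probability at most $6\eta^{1/24}$. The next result shows that this bound is not too large.

\begin{proposition}[The size of $S$]
\label{prop:size}
Under model \eqref{eq:model},
\[
\E[S^2]\le\frac{\pi^2}4\,(Q+m_1\Lambda)\le\frac{\pi^2}{2}\,m\Lambda .
\]
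\end{proposition}

The proof is in Appendix~\ref{app:size}. In particular, if $\bmu=\mathbf 0$ and $n\ge3$, then $S^2/Q$ is bounded away from zero and infinity in probability, uniformly over all $m$ and all covariance matrices.

\subsection{A simultaneous bound on the number of false discoveries}

For $\delta\in(0,1)$, let
\begin{equation}
\label{eq:Bhat}
\hat B=\Big(\frac{12}\delta\Big)^{52}\,\frac{\ell S^2}{m}.
\end{equation}

\begin{proposition}[A simultaneous bound computed from the data]
\label{prop:envelope}
Under model \eqref{eq:model},
\[
\Prob\Big(V(t)\le(1+\delta)\max\{mt,\hat B\}\ \text{ for all }t\in[0,1]\Big)\ge1-\delta .
\]
\end{proposition}

The proof is in Appendix~\ref{app:valid}. The large constant in \eqref{eq:Bhat} affects only the smallest thresholds. For $t\ge\hat B/m$, the bound is within a factor $1+\delta$ of the estimate $mt$ that BH itself uses.

\section{A valid procedure with the power of BH}
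\label{sec:procedure}

Algorithm~\ref{alg:main} reports the BH rejections when there are enough of them for Proposition~\ref{prop:envelope} to vouch for them. Beyond the $t$-tests and BH, it takes $O(m)$ operations, and it uses no resampling.

\begin{algorithm}[t]
\caption{The certified BH procedure}
\label{alg:main}
\begin{algorithmic}[1]
\Require data $\mathbf X\in\R^{n\times m}$, levels $0<q<\alpha<1$, and $0<\delta\le(\alpha-q)/2$
\State Compute the two-sided $t$-test $p$-values, the set $\BH(q)$, and its size $R$
\State Compute $S$ from \eqref{eq:S} and $\hat B$ from \eqref{eq:Bhat}
\Ensure $\mathcal R=\BH(q)$ if $qR\ge\hat B$, and $\mathcal R=\emptyset$ otherwise
\end{algorithmic}
\end{algorithm}

\subsection{Finite-sample error control}

\begin{theorem}[Validity for every covariance matrix]
\label{thm:valid}
Under model \eqref{eq:model}, for every $n\ge2$, $m\ge1$, $\bmu$, and $\bSigma$, Algorithm~\ref{alg:main} satisfies
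\[
\FDR\le\alpha\qquad\text{and}\qquad\Prob(\FDP>\alpha)\le\delta .
\]
\end{theorem}

The proof is in Appendix~\ref{app:valid}.

\begin{remark}[Other designs]
The proofs use only that $\mathbf y$ is Gaussian with covariance $\bSigma$, and that the $t$-tests are studentized by at least one independent $\N_m(\mathbf 0,\bSigma)$ residual vector. The results therefore apply to a fixed contrast in any multivariate Gaussian linear model, with $n-1$ replaced by the residual degrees of freedom. This includes two-sample tests with groups of sizes one and two.
\end{remark}

\subsection{Power}

\begin{theorem}[Agreement with BH]
\label{thm:power}
Let $d=\ell(Q+m_1\Lambda)/m$, so that $d\le2\ell\Lambda$. Under model \eqref{eq:model}, for every $x>0$,
\begin{equation}
\label{eq:power}
\Prob\big(\mathcal R\ne\BH(q)\big)\le\Prob(0<R<x)+\frac{\pi^2}{4q}\Big(\frac{12}{\delta}\Big)^{52}\frac dx .
\end{equation}
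Consider any sequence of models, with $n$ fixed or varying and with $\alpha$, $q$, and $\delta$ fixed. Then $\Prob(\mathcal R=\BH(q))\to1$ under either of the following conditions:
\begin{enumerate}
\item[(a)] $R/(\ell\Lambda)\to\infty$ in probability;
\item[(b)] $\Prob(R\ge cm_1)\to1$ for some $c>0$, and $\ell^2Q=o(mm_1)$.
\end{enumerate}
Under either condition, there is also a deterministic sequence $\delta'\to0$ such that Algorithm~\ref{alg:main}, run with $\delta'$ and $q'=\alpha-2\delta'$, returns $\BH(q')$ with probability tending to one.
\end{theorem}

The proof is in Appendix~\ref{app:power}. Suppose that $n\ge3$ and that BH rejects a nonvanishing fraction of the hypotheses. Then (a) holds as soon as $Q=o(m^2)$, that is, as soon as the average squared correlation tends to zero. Neither condition restricts the variances or any individual correlation.

The conditions can be met at fixed $n$, with dense or with sparse signals.

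\begin{proposition}[Signals that BH detects at fixed $n$]
\label{prop:example}
Fix $n\ge2$ and $q\in(0,1)$. There is a constant $C=C(n,q)$ with the following property. If $m_1/(\ell\Lambda)\to\infty$ and
\[
|\mu_j|/\sqrt{\Sigma_{jj}}\ge C\,(m/m_1)^{1/(n-1)}\qquad\text{for all }j\notin\mathcal H_0,
\]
then $\Prob(R\ge m_1/2)\to1$, and so condition (a) of Theorem~\ref{thm:power} holds.
\end{proposition}

\subsection{The number of discoveries that is needed}

By Theorems~\ref{thm:valid} and~\ref{thm:power}, when $n\ge3$ and $R/\Lambda\to\infty$, one can retain the BH rejections while keeping $\Prob(\FDP>\alpha)$ below any fixed $\delta>0$. No fixed lower bound on $R/\Lambda$ suffices for this, even if $\bSigma$ is known.

\begin{proposition}[The eigenvalue condition is sharp for FDP control]
\label{prop:lower}
Fix $n\ge2$, levels $0<q<\alpha<1$, and integers $K,L\ge1$. There are a constant $\delta_0>0$, not depending on $L$, and a sequence of models with $m\to\infty$, $\Lambda=Q/m=L$, and $\Prob(R\ge K\Lambda)\to1$, such that the following holds. Every procedure whose rejection set contains $\BH(q)$ with probability tending to one has $\liminf\Prob(\FDP>\alpha)\ge\delta_0$.
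\end{proposition}

Propositions~\ref{prop:example} and~\ref{prop:lower} are proved in Appendices~\ref{app:example} and~\ref{app:lower}.

\section{Discussion}
\label{sec:discussion}

We have shown that protection against an arbitrary unknown Gaussian covariance need not cost any asymptotic power when the dependence is weak relative to the number of discoveries. This is so at every sample size for which $t$-tests exist. The reason is that a single summary of the dependence suffices, and that this summary can be bounded long before any correlation can be estimated.

The result has several limitations. First, the constant in \eqref{eq:Bhat} is far too large for data sets of realistic size. Our theorems establish what is possible, and do not yet provide a method for applied use. Any improvement of Theorem~\ref{thm:smallball} would reduce the constant directly. Second, we do not know whether the factor $\log m$ is needed when $n=2$. Third, Proposition~\ref{prop:lower} concerns the tail of the FDP. A procedure that controls only its mean might match BH with fewer discoveries, or under some forms of strong dependence. Fourth, the proof uses joint normality, and it would be useful to know for which other distributions weak dependence can be certified from a bounded number of observations.

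\appendix

\section{Proofs of the variance bounds}
\label{app:variance}

This appendix proves Propositions~\ref{prop:known} and~\ref{prop:size}. Its notation is also used in the later appendices.

\paragraph{Preliminaries and notation.}
The $p$-values and $S$ are unchanged when a column of $\mathbf X$ is multiplied by a positive constant. We therefore assume that $\bSigma=\bGamma$, and write $\theta_j=\E[y_j]$ and $\xi_j=y_j-\theta_j$.

We use the following form of Mehler's formula \citep{Janson1997}. Let $\mathbf z_1,\ldots,\mathbf z_m$ be jointly Gaussian centered vectors of a common dimension, with $\Cov(\mathbf z_i,\mathbf z_j)=C_{ij}\mathbf I$ for a correlation matrix $\mathbf C$. For square-integrable functions $f_j$, let $f_j^{[e]}$ be the component of Hermite degree $e$. Then
\begin{equation}
\label{eq:mehler}
\Cov\big(f_i(\mathbf z_i),f_j(\mathbf z_j)\big)=\sum_{e\ge1}C_{ij}^{\,e}\,\big\langle f_i^{[e]},f_j^{[e]}\big\rangle,
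\end{equation}
where the inner product is that of $L^2$ of the standard Gaussian measure.

\begin{proposition}[Variance of a sum]
\label{prop:schur}
In this setting, if $\mathbf C\preceq\diag(\gamma_1,\ldots,\gamma_m)$, then
\[
\Var\Big(\sum_jf_j(\mathbf z_j)\Big)\le\sum_j\gamma_j\,\E[f_j(\mathbf z_j)^2].
\]
\end{proposition}

\begin{proof}
For $e\ge2$, take the entrywise product of $\diag(\gamma_j)-\mathbf C$ with the correlation matrix $(C_{ij}^{\,e-1})$. The Schur product theorem gives $(C_{ij}^{\,e})\preceq\diag(\gamma_j)$. Hence
$\sum_{i,j}C_{ij}^{\,e}\langle f_i^{[e]},f_j^{[e]}\rangle\le\sum_j\gamma_j\|f_j^{[e]}\|^2$ for every $e\ge1$. Summing over $e$ and using \eqref{eq:mehler} proves the claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:known}}
\label{app:known}

We may assume that $\mathcal H_0$ is nonempty, so that $B_0>0$. For $j\in\mathcal H_0$, the indicator $\one\{p_j\le t\}$ is an even function of the $j$th column of $\mathbf X$, with variance at most $t$. It has no component of degree one. By \eqref{eq:mehler}, the covariance of two such indicators is at most $\rho_{ij}^2t$, and so $\Var V(t)\le tQ_0$.

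Let $\epsilon=\delta/3$ and $t_i=(1+\epsilon)^iB_0/m$ for $i\ge0$. Since $\E V(t)\le mt$, Chebyshev's inequality gives
\[
\Prob\big(V(t_i)>(1+\epsilon)mt_i\text{ for some }i\big)
\le\sum_{i\ge0}\frac{Q_0}{\epsilon^2m^2t_i}=\frac{(1+\epsilon)Q_0}{\epsilon^3mB_0}\le\frac\delta2 .
\]
Suppose that this event does not occur. Given $t$, take the smallest $i$ with $t_i\ge t$. Then $mt_i\le(1+\epsilon)\max\{mt,B_0\}$, and therefore $V(t)\le V(t_i)\le(1+\epsilon)^2\max\{mt,B_0\}$. Finally, $(1+\epsilon)^2\le1+\delta$. \qed

\subsection{Proof of Proposition~\ref{prop:size}}
\label{app:size}

Let $\psi_j$ be the $j$th term of \eqref{eq:S}. It is a function of the standard Gaussian vector $(\xi_j,a_j,b_j)$, with $b_j$ omitted when $n=2$. It is bounded by $\pi/2$ and is odd in $a_j$. Hence it has mean zero, and its component of degree one is $c_ja_j$ for some $|c_j|\le\pi/2$. If $j\in\mathcal H_0$, then $\psi_j$ is also odd in $\xi_j$, so $c_j=0$. By \eqref{eq:mehler} and the Cauchy--Schwarz inequality,
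\[
\E[S^2]\le\sum_{i,j}\rho_{ij}c_ic_j+\frac{\pi^2}4\sum_{i,j}\rho_{ij}^2\le\frac{\pi^2}4(m_1\Lambda+Q).
\]
The second inequality of the proposition follows from $Q\le m\Lambda$. \qed

\section{Proof of the anti-concentration inequality}
\label{app:smallball}

This appendix proves Theorem~\ref{thm:smallball}. Appendix~\ref{app:moments} collects estimates for a single feature. Appendix~\ref{app:shear} shows that the derivative of $S$ under a partial shear is nearly positive. Appendix~\ref{app:ibp} combines the shears and integrates by parts.

Throughout, let
\[
\kappa_j=\frac{\partial S}{\partial y_j}=\frac{a_j}{y_j^2+s_j^2},\qquad
\omega_j=\frac1{1+\theta_j^2},\qquad
\tau=\begin{cases}0,&n\ge3,\\ m^{-1/2},&n=2,\end{cases}
\qquad C_0=6\cdot5^5 .
\]

\subsection{Estimates for a single feature}
\label{app:moments}

We drop the index $j$ in this subsection.

\begin{proposition}[Moments of the derivative]
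\label{prop:moments}
Let $w$ be a standard normal variable such that $(a,w)$ is jointly Gaussian and independent of $(\xi,b)$. Then
\begin{enumerate}
\item[(a)] $\E|\kappa w|\le4\omega$;
\item[(b)] $\E[\kappa^2w^2\one\{s\ge\tau\}]\le53\,\ell\,\omega^2$;
\item[(c)] $\E[|\kappa w|\one\{s<\tau\}]\le4\tau\omega$;
\item[(d)] $\E[Z^{-1/7}]\le C_0^{1/7}$, both for $Z=\dfrac{\kappa a\,w^2}{\omega(1+|aw|)}$ and for $Z=\dfrac{\kappa a}{\omega}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $1+\theta^2\le1+2y^2+2\xi^2$,
\[
\frac{|\kappa|}\omega\le2|a|+\frac{(1+2\xi^2)|a|}{y^2+s^2}.
\]
Let $\varphi$ be the standard normal density. The function $(1+2z^2)\varphi(z)$ is maximized at $z^2=3/2$ and is at most $0.76$. The function $(1+2z^2)^2\varphi(z)$ is maximized at $z^2=7/2$ and is at most $4.44$. Moreover,
\[
\int_\R\frac{dy}{y^2+s^2}=\frac\pi s,\qquad\int_\R\frac{dy}{(y^2+s^2)^2}=\frac\pi{2s^3}.
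\]
Integrating over $\xi$ and using $|a|\le s$, we obtain
\begin{equation}
\label{eq:condmom}
\E\big[|\kappa|/\omega\mid a,b,w\big]\le2|a|+2.4,\qquad
\E\big[\kappa^2/\omega^2\mid a,b,w\big]\le8a^2+\frac{14}s .
\end{equation}
We also use $\E|w|=\E|a|=2\varphi(0)\le0.8$ and $\E[w^2\mid a,b]\le\max\{1,a^2\}$.

For (a), the first bound in \eqref{eq:condmom} gives $\E|\kappa w|/\omega\le2+2.4\cdot0.8\le4$.

For (b), we have $\E[a^2w^2]\le3$ and $a^2/s\le|a|$. The second bound in \eqref{eq:condmom} therefore gives
\[
\E[\kappa^2w^2\one\{s\ge\tau\}]/\omega^2\le24+14\big(0.8+\E[s^{-1}\one\{s\ge\tau\}]\big).
\]
If $n\ge3$, the last expectation is $\sqrt{\pi/2}\le1.26$. If $n=2$, it is at most $0.8\log(1/\tau)+1=0.4\log m+1$. In both cases the right side is at most $53\ell$.

For (c), there is nothing to prove when $n\ge3$. When $n=2$, on the event $\{|a|<\tau\}$ we have $|a|<1$ and $\E[|w|\mid a]\le1$. This event has probability at most $0.8\tau$, so \eqref{eq:condmom} gives the bound $4.4\cdot0.8\,\tau\omega\le4\tau\omega$.

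For (d), let $A=\omega(y^2+s^2)$ and $B=1+|aw|$, so that $\E A\le3$ and $\E B\le2$. For the first choice of $Z$, we have $1/Z=AB/(aw)^2$. H\"older's inequality with exponents $7$, $7$, and $7/5$ gives
\[
\E[Z^{-1/7}]\le6^{1/7}\big(\E|aw|^{-2/5}\big)^{5/7}.
\]
By the Cauchy--Schwarz inequality, $\E|aw|^{-2/5}\le\E|a|^{-4/5}\le0.8\cdot5+1=5$. For the second choice, $1/Z=A/a^2$, and the same argument applies with $B$ and $w$ replaced by $1$.
\end{proof}

\subsection{The derivative under a partial shear}
\label{app:shear}

Fix an integer $r\ge4\ell$, and let $N=\max\{m,r\}$. Choose unit vectors $\mathbf u_1,\ldots,\mathbf u_m\in\R^N$ with $\mathbf u_i^\top\mathbf u_j=\rho_{ij}$. We may assume that
\[
\xi_j=\mathbf u_j^\top\mathbf g_0,\qquad a_j=\mathbf u_j^\top\mathbf g_1,\qquad b_j=\mathbf u_j^\top\mathbf g_2,
\]
where $\mathbf g_0,\mathbf g_1,\mathbf g_2$ are independent standard Gaussian vectors, except that $\mathbf g_2=\mathbf 0$ when $n=2$. Let
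\[
\mathbf M=\sum_{j=1}^m\omega_j\mathbf u_j\mathbf u_j^\top
\]
have eigenvalues $\lambda_1\ge\cdots\ge\lambda_N$, and put $\lambda_{N+1}=0$. Fix a corresponding orthonormal eigenbasis, and let $\mathbf P_k$ be the projection onto the span of its first $k$ vectors. Define
\[
\sigma_{jk}=\|\mathbf P_k\mathbf u_j\|_2,\qquad
T_k=\sum_{i\le k}\lambda_i=\sum_j\omega_j\sigma_{jk}^2,\qquad
D_k=\sum_j\kappa_j\,\mathbf u_j^\top\mathbf P_k\mathbf g_1 .
\]
Thus $D_k$ is the derivative of $S$ as $\mathbf g_0$ moves in the direction $\mathbf P_k\mathbf g_1$. It is integrable by Proposition~\ref{prop:moments}(a).

\begin{proposition}[The derivative is nearly positive]
\label{prop:positive}
For each $k$ with $r\le k\le N$, there are nonnegative random variables $G_{1k},\ldots,G_{mk}$ such that
\begin{equation}
\label{eq:approx}
\E\Big|D_k-\sum_jG_{jk}\Big|\le21\,(\ell/r)^{1/4}\,T_k .
\end{equation}
Moreover, $G_{jk}=0$ if $\sigma_{jk}=0$, and otherwise
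\begin{equation}
\label{eq:inverse}
\E\Big[\Big(\frac{G_{jk}}{\omega_j\sigma_{jk}^2}\Big)^{-1/7}\Big]\le C_0^{1/7}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $k$, and write $\sigma_j=\sigma_{jk}$, $v_j=1-\sigma_j^2$, and $x_j=\mathbf u_j^\top\mathbf P_k\mathbf g_1$. Let $\mathcal F$ be the $\sigma$-field generated by $\mathbf g_0$, $\mathbf g_2$, and $\mathbf P_k\mathbf g_1$. The variables $y_j$, $b_j$, and $x_j$ are $\mathcal F$-measurable, while $a_j-x_j\sim\N(0,v_j)$ is independent of $\mathcal F$. Put $\beta=(\ell/r)^{1/2}\le1/2$ and $\mathcal J=\{j:v_j\ge\beta\}$, and define
\[
G_{jk}=\begin{cases}\E[\kappa_jx_j\mid\mathcal F],&j\in\mathcal J,\\ \kappa_ja_j,&j\notin\mathcal J.\end{cases}
\]
If $\sigma_j=0$, then $j\in\mathcal J$ and $x_j=0$, so $G_{jk}=0$.

\emph{Step 1: positivity and \eqref{eq:inverse}.}
For $j\notin\mathcal J$, we have $\kappa_ja_j\ge0$, and \eqref{eq:inverse} follows from Proposition~\ref{prop:moments}(d) because $\sigma_j\le1$.

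Now let $j\in\mathcal J$ with $\sigma_j>0$, and put $w_j=x_j/\sigma_j$. Given $\mathcal F$, the variable $\kappa_j$ is an odd function of $a_j$ with the same sign as $a_j$, and $a_j\sim\N(x_j,v_j)$. Given also $|a_j|$, the sign of $a_j$ has mean $\tanh(|a_j|x_j/v_j)$. Therefore
\[
G_{jk}=\E\big[|\kappa_jx_j|\tanh(|a_jx_j|/v_j)\bigm|\mathcal F\big]
\ge\sigma_j^2\,\E\Big[\frac{\kappa_ja_jw_j^2}{1+|a_jw_j|}\Bigm|\mathcal F\Big].
\]
Here we used $v_j\le1$, $|x_j|\le|w_j|$, and $\tanh z\ge z/(1+z)$ for $z\ge0$. The conditional Jensen inequality for the convex function $z\mapsto z^{-1/7}$, followed by Proposition~\ref{prop:moments}(d), gives \eqref{eq:inverse}.

\emph{Step 2: the error from $j\notin\mathcal J$.}
For these indices, $v_j<\beta$ and $\sigma_j^2\ge1/2$. Proposition~\ref{prop:moments}(a) gives
$\E|\kappa_j(x_j-a_j)|\le4\omega_j\sqrt{v_j}\le8\sqrt\beta\,\omega_j\sigma_j^2$. Their total contribution to \eqref{eq:approx} is thus at most $8\sqrt\beta\,T_k$.

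If $k\ge m$, then the range of $\mathbf P_k$ contains the range of $\mathbf M$, and hence every $\mathbf u_j$. In that case $\mathcal J$ is empty and the proof is complete. We assume from now on that $k<m$. For $j\in\mathcal J$, split $\kappa_jx_j=f_j+f_j'$, where $f_j=\kappa_jx_j\one\{s_j\ge\tau\}$.

\emph{Step 3: the error from the $f_j$.}
Let $\tilde{\mathbf u}_j=(\mathbf I-\mathbf P_k)\mathbf u_j/\sqrt{v_j}$ for $j\in\mathcal J$, and let $\mathbf C$ be the Gram matrix of these unit vectors. We have
\[
\sum_{j\in\mathcal J}\omega_j\tilde{\mathbf u}_j\tilde{\mathbf u}_j^\top
\preceq\beta^{-1}(\mathbf I-\mathbf P_k)\mathbf M(\mathbf I-\mathbf P_k)\preceq\frac{\lambda_{k+1}}\beta\,\mathbf I .
\]
The left side has the same nonzero eigenvalues as $(\sqrt{\omega_i\omega_j}\,C_{ij})$. Hence $\mathbf C\preceq(\lambda_{k+1}/\beta)\diag(1/\omega_j)$. Given $\mathcal F$, each $f_j$ is a function of $\tilde{\mathbf u}_j^\top\mathbf g_1$. We apply Proposition~\ref{prop:schur} conditionally on $\mathcal F$, and then Proposition~\ref{prop:moments}(b), to get
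\[
\E\Big[\Big(\sum_{j\in\mathcal J}\big(f_j-\E[f_j\mid\mathcal F]\big)\Big)^2\Big]
\le\frac{\lambda_{k+1}}\beta\sum_{j\in\mathcal J}\frac{\E[f_j^2]}{\omega_j}
\le\frac{53\,\ell\,\lambda_{k+1}T_k}\beta\le\frac{53\,\ell}{\beta r}\,T_k^2 .
\]
The last step uses $\lambda_{k+1}\le T_k/k\le T_k/r$. Since $\ell/(\beta r)=\beta$, the contribution to \eqref{eq:approx} is at most $\sqrt{53\beta}\,T_k$.

\emph{Step 4: the error from the $f_j'$.}
The matrix $\mathbf M$ has at most $m$ nonzero eigenvalues, so $\sum_j\omega_j=\tr\mathbf M\le mT_k/k$. By Proposition~\ref{prop:moments}(c) and the Cauchy--Schwarz inequality,
\[
\sum_{j\in\mathcal J}\E\big|f_j'-\E[f_j'\mid\mathcal F]\big|
\le8\tau\sum_j\omega_j\sigma_j\le8\tau\sqrt{T_k\tr\mathbf M}\le\frac{8T_k}{\sqrt r}\le\sqrt{32\beta}\,T_k .
\]
Here we used $\tau\le m^{-1/2}$ and $1/r\le\beta^2\le\beta/2$.

Adding Steps 2 to 4 proves \eqref{eq:approx}, because $8+\sqrt{53}+\sqrt{32}\le21$.
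\end{proof}

\subsection{Proof of Theorem~\ref{thm:smallball}}
\label{app:ibp}

The claim is trivial for $\eta>1/3$. Assume that $\eta\le1/3$, and take $r=\lceil\ell\eta^{-4/3}\rceil$. Then $4\ell\le r\le2\ell\eta^{-4/3}$. Define $F>0$ by
\[
F^2=\sum_i\lambda_i^2=\sum_{i,j}\omega_i\omega_j\rho_{ij}^2 .
\]
Since $\omega_j=1$ for $j\in\mathcal H_0$, we have $F^2\ge Q_0$. It therefore suffices to bound the probability of the event $\mathcal A=\{|S|\le u\}$, where $u=\eta F/\sqrt\ell$.

\emph{Step 1: combining the shears.}
Let $\zeta_i=\lambda_1$ for $i\le r$ and $\zeta_i=\lambda_i$ for $r<i\le N+1$. Put $c_k=\zeta_k-\zeta_{k+1}\ge0$, and define
\[
\mathbf h=\sum_{k=r}^Nc_k\mathbf P_k\mathbf g_1,\qquad
D=\sum_{k=r}^Nc_kD_k,\qquad
G=\sum_{k=r}^Nc_k\sum_jG_{jk},\qquad
T=\sum_{k=r}^Nc_kT_k .
\]
The matrix $\sum_kc_k\mathbf P_k$ has eigenvalues $\zeta_1,\ldots,\zeta_N$ in the chosen eigenbasis. Hence
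\begin{equation}
\label{eq:hT}
T=\sum_i\zeta_i\lambda_i\ge F^2,\qquad \E\|\mathbf h\|_2^2=\sum_i\zeta_i^2\le rF^2 .
\end{equation}
The ratio $G/T$ is a weighted average of the variables $G_{jk}/(\omega_j\sigma_{jk}^2)$, with weights $c_k\omega_j\sigma_{jk}^2/T$. Proposition~\ref{prop:positive}, the triangle inequality, and Jensen's inequality thus give
\begin{equation}
\label{eq:G}
\E|D-G|\le21\,\eta^{1/3}\,T,\qquad\E\big[(G/T)^{-1/7}\big]\le C_0^{1/7}.
\end{equation}

\emph{Step 2: integration by parts.}
Let $\chi(z)=\max\{-u,\min\{z,u\}\}$. Condition on $(\mathbf g_1,\mathbf g_2)$, which fixes $\mathbf h$. Almost surely every $s_j$ is positive, and then $S$ is a smooth function of $\mathbf g_0$ with bounded gradient. Its derivative in the direction $\mathbf h$ is $D$. The function $\chi(S)$ is Lipschitz in $\mathbf g_0$. Its derivative in the direction $\mathbf h$ is $\one_{\mathcal A}D$ almost everywhere, since the gradient of $S$ vanishes almost everywhere on $\{|S|=u\}$. Gaussian integration by parts and \eqref{eq:hT} give
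\[
\E[\one_{\mathcal A}D]=\E\big[\chi(S)\,\mathbf g_0^\top\mathbf h\big]\le u\,\big(\E\|\mathbf h\|_2^2\big)^{1/2}\le\eta\sqrt{r/\ell}\,F^2\le\sqrt2\,\eta^{1/3}\,T .
\]
Together with \eqref{eq:G}, this shows that $\E[\one_{\mathcal A}G/T]\le23\,\eta^{1/3}$.

\emph{Step 3: conclusion.}
By \eqref{eq:G}, $G>0$ almost surely. H\"older's inequality gives
\[
\Prob(\mathcal A)\le\big(\E[\one_{\mathcal A}G/T]\big)^{1/8}\,\big(\E[(G/T)^{-1/7}]\big)^{7/8}
\le\big(23\,C_0\,\eta^{1/3}\big)^{1/8}\le6\,\eta^{1/24},
\]
because $23C_0=431{,}250\le6^8$. \qed

\section{Proofs of validity, power, and the lower bound}
\label{app:procedure}

\subsection{Proofs of Proposition~\ref{prop:envelope} and Theorem~\ref{thm:valid}}
\label{app:valid}

\begin{proof}[Proof of Proposition~\ref{prop:envelope}]
Apply Theorem~\ref{thm:smallball} with $\eta=(\delta/12)^{24}$. With probability at least $1-\delta/2$, we have $Q_0\le(12/\delta)^{48}\ell S^2$. On this event $B_0\le\hat B$, because $108\le12^4$. The claim follows from Proposition~\ref{prop:known} and the union bound. No independence between $S$ and the $p$-values is needed.
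\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
Suppose that the event of Proposition~\ref{prop:envelope} occurs. If $\mathcal R$ is empty, then $\FDP=0$. Otherwise $qR\ge\hat B$, and
\[
\FDP=\frac{V(qR/m)}R\le\frac{(1+\delta)\max\{qR,\hat B\}}R=(1+\delta)q\le q+\delta .
\]
Hence $\Prob(\FDP>q+\delta)\le\delta$. Since $\FDP\le1$, it follows that $\FDR\le q+2\delta\le\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:power}}
\label{app:power}

The output differs from $\BH(q)$ only if $0<qR<\hat B$. In that case $0<R<x$ or $\hat B>qx$. Markov's inequality and Proposition~\ref{prop:size} give \eqref{eq:power}.

Under (a), $R/d\to\infty$ in probability, because $d\le2\ell\Lambda$. The same holds under (b), because $\Lambda\le\sqrt Q$ and $m_1\le m$ imply
\[
\frac d{m_1}\le\frac{\ell Q}{mm_1}+\Big(\frac{\ell^2Q}{mm_1}\Big)^{1/2}\longrightarrow0 .
\]
In either case there is a deterministic sequence $x$ with $d/x\to0$ and $\Prob(R<x)\to0$. The right side of \eqref{eq:power} then tends to zero.

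For the last claim, take $\delta'=\min\{(d/x)^{1/53},(\alpha-q)/2\}$. Then $q'\ge q$, so $|\BH(q')|\ge R$. Also $(\delta')^{-52}d/x\to0$. Applying \eqref{eq:power} with $q'$ and $\delta'$ completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:example}}
\label{app:example}

Let $t=qm_1/(2m)$. The two-sided critical value of the $t_{n-1}$ distribution at level $t$ is at most $C_nt^{-1/(n-1)}$, where $C_n$ depends only on $n$. The $j$th $t$-statistic has the distribution of $(\theta_j+Z)/\sqrt{\chi^2_{n-1}/(n-1)}$, where $Z$ is standard normal and independent of the denominator. For a large enough $C=C(n,q)$, we therefore have $\Prob(p_j\le t)\ge3/4$ for every $j\notin\mathcal H_0$.

The number of non-null $p$-values that are at most $t$ thus has mean at least $3m_1/4$. Its variance is at most $\Lambda m_1$, by Proposition~\ref{prop:schur}. By Chebyshev's inequality, it is at least $m_1/2$ with probability at least $1-16\Lambda/m_1$. On that event, $p_{(k)}\le qk/m$ for $k=\lceil m_1/2\rceil$, and so $R\ge m_1/2$. \qed

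\subsection{Proof of Proposition~\ref{prop:lower}}
\label{app:lower}

Let $m=NL$ with $N\to\infty$. Divide the features into $N$ independent blocks, each consisting of $L$ identical features. Then $\Lambda=Q/m=L$. Let exactly $K$ blocks be non-null, with means so large that all their $p$-values are at most $q/m$ with probability tending to one. On that event, $R\ge KL$, and BH rejects every hypothesis with $p_j\le qK/N$.

Choose an integer $J$ with $J/(J+K)>\alpha$. The number of null blocks with $p$-value at most $qK/N$ converges in distribution to a Poisson variable with mean $qK$. Let $\delta_0>0$ be the probability that this variable is at least $J$. There are only $KL$ non-null hypotheses, so any rejection set that contains $J$ null blocks has $\FDP\ge J/(J+K)>\alpha$. Hence every procedure that contains $\BH(q)$ with probability tending to one has $\liminf\Prob(\FDP>\alpha)\ge\delta_0$. \qed

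\end{document}
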